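\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Exact Asymptotics of Backpropagation in Sigmoid Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the sigmoid XOR network show drifting parameters and a loss $L\sim\tau^{-\gamma}$ after $\tau$ epochs, with an exponent that appears to grow with the number of hidden neurons. We prove that every converging run of backpropagation has $\gamma=1$. This holds for any depth, width, binary-labeled data set, and fixed learning rate $\eta$, with or without randomized batches. The product $\eta\tau L$ tends, in logarithmic density, to an amplitude $C$ fixed by the margin of the output neuron. For one hidden layer and linearly independent inputs, the ordinary limit exists and $C$ belongs to a finite set of rational numbers. For the minimal XOR network we solve the long-term dynamics completely. The only amplitudes are $9/4$ and $17/4$, the output weights grow as $\ln\tau$, the hidden weights grow as $4\ln\ln\tau$, and all nine parameters are determined up to vanishing errors. With $n$ hidden neurons, XOR obeys $C\ge 4/n$, which is sharp when $4$ divides $n$.
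\end{abstract}
\maketitle

\section{Introduction}

The XOR gate has served as a test case for neural networks ever since it was recognized that no perceptron can represent it~\cite{minsky}. It was also among the first problems solved by backpropagation~\cite{rumelhart}. Because a sigmoid neuron never outputs exactly $0$ or $1$, the states of zero loss lie at infinity. The stationary points and local minima of this landscape have been analyzed in detail~\cite{hamey,boers}, but much less is known about how a successful run travels to infinity.

Yang, Arora, and Bachmann~\cite{yang} examined this process numerically. They observed that weights and biases never settle, and that the loss follows a power law $L\sim\tau^{-\gamma}$ in the number of epochs $\tau$. They reported $\gamma\approx1.0$ for two hidden neurons and $\gamma\approx1.2$ for eighteen, and concluded that the exponent depends on the width.

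The closest theoretical work is that of Tesauro, He, and Ahmad~\cite{tesauro,ahmad}. Their asymptotic calculation gave $L\sim1/\tau$ without hidden neurons. They expected the same rate with hidden sigmoid neurons, but allowed for a logarithmic speed-up. Rigorous results came later from studies of implicit bias. Linear classifiers grow as $\ln\tau$ along the direction of maximum margin~\cite{soudry}, also with random batches~\cite{nacson}. For homogeneous networks, Lyu and Li~\cite{lyu} found a monotone normalized margin and the order of magnitude of the loss, and Ji and Telgarsky~\cite{ji} proved directional convergence.

Cai \emph{et al.}~\cite{cai} extended these results to nearly homogeneous networks. Sigmoid networks lie outside their theory, which needs either bounded gradients or outputs that grow faster than linearly in the parameters. General results on gradient flows~\cite{kranz,do} do cover sigmoids, and show that a diverging trajectory has a limiting direction. They do not give the decay law. As we will see, that direction also contains no information about the hidden layers.

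In this paper, we derive the decay law for the discrete algorithm itself. The exponent is always $1$, and there is no lasting logarithmic speed-up. The width acts on the amplitude instead. We borrow the smoothed margin of Ref.~\cite{lyu} and apply it to the output layer alone. To obtain exact amplitudes, we add an inequality that ties the remaining margin deficit to the gradient in the hidden layer. Together with a classification of the possible limits, it yields the full asymptotic solution of the minimal XOR network.

Section~\ref{sec:model} defines the model. Section~\ref{sec:res} treats, in turn, the learning rate and batching, the decay exponent, the amplitude, the minimal XOR network, and the role of the width. Section~\ref{sec:sum} summarizes the results and their limits.

\section{Sigmoid Network Model and Optimization}
\label{sec:model}

The data are $M$ cases $(x_m,y_m)$ with $y_m\in\{0,1\}$, and both labels occur. We put $s_m=2y_m-1$ and append a component $1$ to each $x_m$ to absorb the biases. The network has $D\ge1$ fully connected hidden layers with activation $\sigma(z)=1/(1+e^{-z})$. The last one has $n$ neurons, whose activations in case $m$ form the vector $h_m=(h_{1m},\dots,h_{nm},1)$.

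The weights and bias of the output neuron are $v=(v_1,\dots,v_n,b)$. All other parameters are collected in $W$, and $\theta=(v,W)$. The output is $\hat y_m=\sigma(v\cdot h_m)$. With the margins $q_m=s_m\,v\cdot h_m$, the loss is
\begin{equation}
L=\frac1M\sum_m{\cal L}_m,\qquad {\cal L}_m=(\hat y_m-y_m)^2=\sigma(-q_m)^2 .
\end{equation}
Backpropagation at fixed learning rate $\eta>0$ is the recursion
\begin{equation}
\theta_{\tau+1}=\theta_\tau-\eta\sum_m\omega_{\tau m}\nabla{\cal L}_m(\theta_\tau).
\end{equation}
For the nonrandomized batch, $\omega_{\tau m}=1/M$. A randomized batch consists of a fixed number of independent uniform draws, and $\omega_{\tau m}$ is the fraction of them equal to $m$. Statements about randomized runs hold almost surely. In both cases $L(\tau)$ denotes the full loss at $\theta_\tau$.

Let $r=|v|$, $\hat v=v/r$, and $R=(1+|\theta|^2)^{1/2}$. Some runs get trapped at positive loss, so a notion of success is needed. We say that a run \emph{converges} if
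\begin{equation}
\liminf_{\tau\to\infty}L(\tau)\,R(\theta_\tau)^K=0\quad\text{for every }K .
\label{eq:conv}
\end{equation}
Section~\ref{ssec:exp} shows that this condition is necessary for $L=O(1/\tau)$, and gives a criterion for it at finite time.

It is convenient to work with a soft minimum of the margins and the associated Gibbs weights,
\begin{equation}
u=-\tfrac12\ln\sum_m e^{-2q_m},\qquad p_m=e^{2u-2q_m},\qquad G=\nabla u=\sum_mp_m\nabla q_m .
\end{equation}
Then $\sum_mp_m=1$ and $q_m\ge u$, and $L=M^{-1}e^{-2u}[1+O(e^{-u})]$ for $u\ge0$. The output block of $G$ is $G_v=\sum_mp_ms_mh_m$. We split $G$ into its component along $\hat v$ and the rest,
\begin{equation}
a=\hat v\cdot G_v,\qquad A=(|G|^2-a^2)^{1/2}.
\end{equation}
Since $ra=\sum_mp_mq_m=u-\frac12\sum_mp_m\ln p_m$, we have
\begin{equation}
\frac ur\le a\le\frac{u+\frac12\ln M}{r},\qquad a\le|G_v|\le\sqrt{n+1}.
\label{eq:a}
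\end{equation}
The sigmoid and its first two derivatives are bounded. By the chain rule, the first derivatives of $q_m$ and $u$ are therefore $O(R^D)$, and their second derivatives are $O(R^{2D})$. We write $f\simeq g$ for $f/g\to1$, and $c$ for positive constants that may change from line to line.

\section{Long-Term Characteristics of the Optimization Process}
\label{sec:res}

\subsection{Role of the Learning Rate and of Batching}

At small loss the steps become so short that discreteness and batch noise no longer matter. To make this precise, we introduce the intrinsic time
\begin{equation}
t_\tau=\sum_{\tau'<\tau}\delta_{\tau'},\qquad \delta_\tau=\frac{2\eta}{M}e^{-2u(\theta_\tau)} .
\end{equation}

\begin{lemma}\label{lem:flow}
There are constants $k=k(D)$ and $Z_*>0$, the latter uniform for bounded $\eta$, for which $Z=R^ke^{-u}$ and $\Omega=\{Z\le Z_*\}$ have the following properties.
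\begin{enumerate}
\item[(i)] A converging run stays in $\Omega$ from some epoch on.
\item[(ii)] A nonrandomized run that starts in $\Omega$ never leaves it. All $q_m$ are positive on the polygon through its iterates, and $\ln(u/r)$ never falls more than $cZ(\theta_0)$ below its initial value.
\item[(iii)] If a run eventually stays in $\Omega$, then $u\to\infty$ and $t_\tau\to\infty$. There is a piecewise linear curve $\theta(t)$ with
\begin{equation}
\dot\theta=G(\theta)+{\cal E},\qquad R^D|{\cal E}|=O(t^{-4}),
\label{eq:flow}
\end{equation}
and $R^D|\theta(t)-\theta_\tau|\to0$ uniformly for $t\in[t_\tau,t_{\tau+1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $\sigma(-q)^2\sigma(q)=e^{-2q}\sigma(q)^3$ gives, for $u\ge0$,
\begin{equation}
\theta_{\tau+1}-\theta_\tau=\delta_\tau\sum_mM\omega_{\tau m}p_m\sigma(q_m)^3\nabla q_m
=\delta_\tau\left[G+O(e^{-u}R^D)\right]+\xi_\tau .
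\label{eq:step}
\end{equation}
Here $\xi_\tau$ has conditional mean zero, and both $\xi_\tau$ and the whole step are $O(\delta_\tau R^D)$.

Take $k\ge2D+2$, and put $Z_l=R^le^{-u}$ for $l=0$ and $l=k$. For small $Z_*$ we have $u\ge2k$ in $\Omega$. Equation~(\ref{eq:a}) then gives $|G|\ge u/r\ge2k/R$, so that
\[
G\cdot\nabla\ln Z_l\le l|G|/R-|G|^2\le-2/R^2 .
\]
In the Taylor expansion of $Z_l$ over one step, the remaining terms have conditional mean $Z_l\delta_\tau\,O(e^{-u}R^{2D}+\delta_\tau R^{4D})=Z_l\delta_\tau\,O(Z/R^2)$. Hence, for small $Z_*$ and $\theta_\tau\in\Omega$,
\begin{equation}
\mathbb E\left[Z_l(\theta_{\tau+1})\,|\,\theta_0,\dots,\theta_\tau\right]\le Z_l(\theta_\tau)\left(1-\delta_\tau/R^2\right).
\label{eq:super}
\end{equation}

(i) Once $Z\le Z'$, the maximal inequality for nonnegative supermartingales~\cite{williams} bounds the probability of a later exit from $\Omega$ by $Z'/Z_*$. A converging run reaches every level $Z'>0$. The event that it also leaves $\Omega$ infinitely often therefore has probability zero.

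(ii) Without noise, Eq.~(\ref{eq:super}) says that $Z$ decreases. Along one step $u$ changes by $O(\delta_\tau R^{2D})\le1$, so it stays positive. Equation~(\ref{eq:a}) implies
\begin{equation}
G\cdot\nabla\ln\frac ur=\frac{a(a-u/r)+A^2}{u}\ge\frac{A^2}{u}.
\label{eq:mono}
\end{equation}
By the same Taylor estimate, one step lowers $\ln(u/r)$ by at most $c\,\delta_\tau Z/R^2\le c\,[Z(\theta_\tau)-Z(\theta_{\tau+1})]$. These bounds telescope.

(iii) Fix an epoch $\tau_1$. Let $Y_\tau=e^{-u(\theta_\tau)}$ as long as the run has been in $\Omega$ since $\tau_1$, and $Y_\tau=0$ afterwards. In $\Omega$ we have $R^k\le e^u$. By Eq.~(\ref{eq:super}), the conditional mean of $Y_{\tau+1}$ is thus at most $Y_\tau-cY_\tau^{3+2/k}$. For $0<\beta<k/(2k+2)$, the conditional mean of $(\tau+1)^\beta Y_{\tau+1}$ then exceeds $\tau^\beta Y_\tau$ by at most
\[
\sup_{Y\ge0}\left(\beta\tau^{\beta-1}Y-c\tau^\beta Y^{3+2/k}\right)=O\!\left(\tau^{\beta-1-k/(2k+2)}\right).
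\]
This is summable, so the supermartingale convergence theorem shows that $\tau^\beta Y_\tau$ is bounded.

Let $\varepsilon$ stand for positive numbers that can be made arbitrarily small by taking $k$ large in terms of $D$. On a run that eventually stays in $\Omega$, we have found $e^{-u}=O(\tau^{-1/2+\varepsilon})$. It follows that $\delta_\tau R^D=O(\tau^{-1+\varepsilon})$. Summation shows that $R$ and $t_\tau$ are $O(\tau^\varepsilon)$. Also $r\ge u/\sqrt{n+1}\to\infty$, while $v$ moves by $O(\delta_\tau)$ per step, so $t_\tau\to\infty$.

On such a run the martingale $\sum\tau^{1/2-2\varepsilon}\xi_\tau$ has summable conditional variances, and hence converges~\cite{williams}. Summation by parts gives $N_\tau=\sum_{\tau'\ge\tau}\xi_{\tau'}=O(\tau^{-1/2+2\varepsilon})$. Let $\theta(t)$ interpolate linearly between the points $\theta_\tau+N_\tau$ at the times $t_\tau$. The noise cancels from its increments. By Eq.~(\ref{eq:step}) and the bound on second derivatives, both $R^D|\theta(t)-\theta_\tau|$ and $R^D|{\cal E}|$ are $O(\tau^{-1/2+\varepsilon})$. Since $t=O(\tau^\varepsilon)$, the claim follows for large $k$.
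\end{proof}

From now on we work on the curve $\theta(t)$. The differences between the values of $W$, $v$, $q_m$, and $u$ on the curve and at the iterates tend to zero.

\subsection{Decay Exponent of the Loss}
\label{ssec:exp}

\begin{theorem}\label{thm:exp}
For every converging run, the normalized margin $\min_mq_m/r$ tends to a limit $\kappa>0$. With $C=1/(4\kappa^2)$,
\begin{equation}
\gamma\equiv-\lim_{\tau\to\infty}\frac{\ln L}{\ln\tau}=1,\qquad
\limsup_{\tau\to\infty}\eta\tau L=C,\qquad
r\simeq\frac{\ln\tau}{2\kappa},\qquad |W|=o(\ln\tau).
\end{equation}
Moreover, $\eta\tau L\to C$ in logarithmic density. That is, for every $\varepsilon>0$, the epochs $\tau'\le\tau$ with $|\eta\tau'L(\tau')-C|>\varepsilon$ satisfy $\sum1/\tau'=o(\ln\tau)$. If $\int^\infty A^2dt<\infty$, the ordinary limit exists.
\end{theorem}

\begin{proof}
Equations~(\ref{eq:flow}) and~(\ref{eq:mono}) give
\begin{equation}
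\dot r=a+O(t^{-4}),\qquad \dot u=a^2+A^2+O(t^{-4}),\qquad
\frac{d}{dt}\ln\frac ur\ge\frac{A^2}{u}-O(t^{-4}).
\label{eq:ru}
\end{equation}
The ratio $u/r$ is bounded above. It therefore tends to some $\kappa>0$, and $\int^\infty(A^2/u)\,dt<\infty$. By Eq.~(\ref{eq:a}), $a$ and $\min_mq_m/r$ also tend to $\kappa$. Thus $r\simeq\kappa t$ and $u\simeq\kappa^2t$. Kronecker's lemma gives $\int^tA^2dt'=o(t)$. Since $|\dot W|\le A+|{\cal E}|$, the Cauchy--Schwarz inequality gives $|W|=o(t)$.

Each epoch contributes $1=(M/2\eta)e^{2u}\delta_\tau$ to $\tau$. Hence $\tau\simeq(M/2\eta)\int_{t_0}^{t}e^{2u}dt'$ at $t=t_\tau$, for any fixed large $t_0$. Consequently
\begin{equation}
\ln\tau\simeq2\kappa^2t,\qquad
\eta\tau L\simeq\frac12\int_{t_0}^{t}e^{-2[u(t)-u(t')]}\,dt' .
\label{eq:clock}
\end{equation}
The first relation yields $\gamma=1$ and the statements about $r$ and $W$. In the second,
\[
u(t)-u(t')=\int_{t'}^t(a^2+A^2)\,dt''+O(t'^{-3}),
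\]
so the integrand is at most $ce^{-\kappa^2(t-t')}$. Dropping $A^2$ and using dominated convergence, we obtain $\limsup\eta\tau L\le1/(4\kappa^2)$. If $A^2$ is integrable, the same argument gives the limit.

Finally, $\sum_{\tau'\le\tau}\eta L(\tau')\simeq t_\tau/2\simeq C\ln\tau$, so the logarithmic mean of $\eta\tau L$ is $C$. A nonnegative sequence with upper limit at most $C$ and logarithmic mean $C$ tends to $C$ in logarithmic density. Its upper limit then equals $C$.
\end{proof}

The proof used only that the run eventually stays in $\Omega$, and its conclusion implies Eq.~(\ref{eq:conv}). Every nonrandomized run that enters $\Omega$ therefore converges. Any network that classifies all cases correctly can be moved into the interior of $\Omega$ by scaling up $v$.

Condition~(\ref{eq:conv}) also cannot hide a faster decay. Suppose that $L=O(1/\tau)$. The update of a layer is bounded by $cL$ times a polynomial in the norms of the layers above it. Working down from the output, we find that $R$ is at most a power of $\ln\tau$, so Eq.~(\ref{eq:conv}) holds. The value $1.2$ reported in Ref.~\cite{yang} can thus only be a slope over a finite window.

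For small learning rates there is a simple sufficient condition. Suppose the gradient flow $d\theta/d\tau=-\nabla L$ from $\theta_0$ reaches $L<1/(4M)$, which is $1/16$ for XOR. Define $\bar q>0$ by $\sigma(-\bar q)^2=ML$. Then $\bar q$ increases and $q_m\ge\bar q$. Hence $-v\cdot\nabla_vL\ge L\bar q$, and
\[
|\nabla L|\ge\frac{L\bar q}{R},\qquad
\frac{d}{d\tau}\ln\frac1L\ge\bar q\left|\frac{d\ln R}{d\tau}\right| .
\]
If $L$ did not tend to zero, $R$ would be bounded and $|\nabla L|$ would be bounded away from zero, which is impossible. So $\bar q\to\infty$, and $LR^K\to0$ for every $K$. The flow thus enters the interior of $\Omega$. Euler's scheme converges on bounded time intervals, so the nonrandomized run from $\theta_0$ converges for all sufficiently small $\eta$.

\subsection{Saturation of the Hidden Layer and Values of the Amplitude}

For the rest of the paper $D=1$, so that $h_{jm}=\sigma(z_{jm})$ with $z_{jm}=w_j\cdot x_m$. Theorem~\ref{thm:exp} leaves room for rare episodes in which the hidden layer rearranges and the loss dips below $C/(\eta\tau)$. We now give a condition that excludes them.

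Call a sequence of times $t_i\to\infty$ \emph{stationary} if $A\to0$ along it and $(\hat v,h,p)$ tends to a limit $(\hat v^*,h^*,p^*)$. Such sequences exist, because $\liminf A=0$. From $G_v=a\hat v+O(A)$ we obtain the optimality conditions of a maximum-margin problem,
\begin{equation}
\kappa\hat v^*=\sum_mp_m^*s_mh_m^*,\qquad
s_m\hat v^*\cdot h^*_m\ge\kappa\quad\text{with equality if }p_m^*>0 .
\label{eq:kkt}
\end{equation}
Each label carries a total weight of at least $\kappa^2/(n+1)$ under $p^*$. Indeed, if the cases with $s_m=-1$ have total weight $P$, then all entries of $\kappa\hat v^*$ are at least $-P$. For such a case, $-\kappa^2\ge\kappa\hat v^*\cdot h_m^*\ge-(n+1)P$. The other label is symmetric.

Call neuron $j$ \emph{active} if $\hat v^*_j\ne0$, and put $\mu_{jm}=p_m\sigma'(z_{jm})$. The hidden block of $G$ is $G_{w_j}=v_j\sum_ms_m\mu_{jm}x_m$. For an active neuron $|v_j|\ge ct$, so along the sequence
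\begin{equation}
\sum_ms_m\mu_{jm}x_m=O(A/t).
\label{eq:hid}
\end{equation}
The condition we need is that this smallness does not come from cancellation:
\begin{quote}
(S) Along every stationary sequence, $\mu_{jm}=O(A/t)$ for all active $j$ and all $m$.
\end{quote}

\begin{lemma}\label{lem:S}
If a converging run satisfies {\rm(S)}, then $\int^\infty A^2dt<\infty$ and $\eta\tau L\to C$. Moreover, $C$ belongs to a finite set ${\cal C}_n$ of rational numbers that depends only on $n$.
\end{lemma}

\begin{proof}
We claim that, for some $c$ and all large $t$,
\begin{equation}
a(\kappa-a)\le\tfrac34A^2+c\,t^{-2}.
\label{eq:key}
\end{equation}
Otherwise there are times $t_i\to\infty$ with $a(\kappa-a)>\frac34A^2+i\,t_i^{-2}$. Since $a\to\kappa$, we have $A\to0$ along them, and a subsequence is stationary.

Along that subsequence, $p_m|h_{jm}-h^*_{jm}|=O(\mu_{jm})$. If $h^*_{jm}\in\{0,1\}$, this holds because eventually $|h_{jm}-h_{jm}^*|\le2h_{jm}(1-h_{jm})$. In the other case it holds because $\sigma'(z_{jm})$ is bounded below. Only active neurons contribute to $\hat v^*\cdot(h_m-h_m^*)$. So (S) and Eq.~(\ref{eq:kkt}) give
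\[
|G_v|\ge\hat v^*\cdot G_v=\sum_mp_ms_m\hat v^*\cdot h^*_m+O(A/t)\ge\kappa-O(A/t).
\]
On the other hand, $|G_v|\le(a^2+A^2)^{1/2}\le a+A^2/(2a)$. Thus
\[
a(\kappa-a)\le\tfrac12A^2+O(A/t)\le\tfrac34A^2+O(t^{-2}),
\]
which contradicts the choice of the $t_i$ and proves Eq.~(\ref{eq:key}).

Now consider the margin deficit $F=\kappa r-u$. Equations~(\ref{eq:ru}) and~(\ref{eq:key}) yield $\dot F\le-\frac14A^2+O(t^{-2})$. Integrating the last relation in Eq.~(\ref{eq:ru}) from $t$ to infinity gives $F\ge-O(t^{-2})$. Therefore $A^2$ is integrable, and Theorem~\ref{thm:exp} gives the limit.

In a stationary limit, (S) forces $h^*_{jm}\in\{0,1\}$ whenever $j$ is active and $p_m^*>0$. Replacing the inactive coordinates of each $h^*_m$ by zero leaves Eq.~(\ref{eq:kkt}) valid. That equation then says that $\kappa\hat v^*$ is the point nearest to the origin in the convex hull of a set of vectors from $\pm\{0,1\}^{n+1}$. There are finitely many such sets, and each nearest point has rational coordinates.
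\end{proof}

\begin{theorem}\label{thm:ind}
Suppose that $D=1$ and that $x_1,\dots,x_M$ are linearly independent. At any width, every converging run has $\eta\tau L\to C\in{\cal C}_n$.
\end{theorem}

\begin{proof}
Linear independence turns Eq.~(\ref{eq:hid}) into (S).
\end{proof}

The XOR inputs are not independent. They are the corners of a square, and their only linear relation is $\sum_ms_mx_m=0$. Equation~(\ref{eq:hid}) therefore says that
\begin{equation}
\mu_{jm}-\mu_{jm'}=O(A/t)\quad\text{for all }m,m'.
\label{eq:diff}
\end{equation}
Call a Boolean function on the square a \emph{corner gate} if one input, its \emph{special input}, has a value different from the other three. AND, OR, NAND, and NOR are four of the eight corner gates.

\begin{lemma}\label{lem:corner}
For XOR there is a $\rho>0$, depending only on $n$ and on a lower bound for $\kappa$, with the following property. If in every stationary limit the four values $h^*_{jm}$ of each active neuron are within $\rho$ of those of a corner gate, then {\rm(S)} holds.
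\end{lemma}

\begin{proof}
Take $\rho\le1/4$, and let $\bar m$ be the corner opposite to the special input. Late in the sequence, all four $e^{-|z_{jm}|}$ are at most $2\rho$. The signs of the $z_{jm}$ and the relation $\sum_ms_mz_{jm}=0$ show that $|z_{j\bar m}|$ is the sum of the other three moduli. Since $\frac14e^{-|z|}\le\sigma'(z)\le e^{-|z|}$,
\begin{equation}
\sigma'(z_{j\bar m})\le16\rho^2\sigma'(z_{jm})\qquad(m\ne\bar m).
\label{eq:far}
\end{equation}
The two neighbors of $\bar m$ make up one label class, so one of them has $p^*_m\ge\kappa^2/(2n+2)$. For small $\rho$ it satisfies $\mu_{j\bar m}\le\mu_{jm}/2$. Equation~(\ref{eq:diff}) now gives $\mu_{jm}=O(A/t)$ for this $m$, and then for all four.
\end{proof}

\subsection{Convergence Dynamics of the Minimal XOR Network}

For two hidden neurons, no assumption on the limit is needed.

\begin{theorem}\label{thm:xor}
In every converging run of the XOR network with $n=2$, the hidden neurons tend to corner gates whose special inputs are opposite corners. Number these corners $m=1,2$, after their neurons, and the other two $m=3,4$. Put $\phi_j=1$ if gate $j$ has three ones, and $\phi_j=0$ otherwise. With the constants of Table~\ref{tab:out},
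\begin{equation}
{\cal L}_m\simeq\frac{\alpha_m}{\eta\tau},\qquad
\lim_{\tau\to\infty}\eta\tau L=\begin{cases}17/4&\text{if }\phi_1=\phi_2=1,\\ 9/4&\text{otherwise.}\end{cases}
\end{equation}
The output parameters obey
\begin{align}
s_1v_j&=(-1)^{\phi_j}\left[\ln(\eta\tau)-\tfrac12\ln(\alpha_j\alpha_3)\right]+o(1),\label{eq:v}\\
s_1b&=\phi_1|v_1|+\phi_2|v_2|-\tfrac12\ln(\eta\tau/\alpha_3)+o(1).\label{eq:b}
\end{align}
With the constants of Table~\ref{tab:hid}, the three parameters of hidden neuron $j$ are determined by
\begin{equation}
|z_{jm}|=2\ln\ln\tau+\ln\frac{\alpha_m}{4\lambda_{jm}}+o(1),\qquad m\in\{j,3,4\}.
\label{eq:z}
\end{equation}
In particular, $w_j-2(-1)^{\phi_j}\hat w_j\ln\ln\tau$ converges. Each of the sixteen possible ordered pairs of gates is reached by the nonrandomized runs from a nonempty open set of initial conditions.
\end{theorem}

\begin{table}[ht]
\caption{\label{tab:out}Constants of the output layer, with $C=\frac14\sum_m\alpha_m$.}
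\begin{tabular}{|cc|c|ccc|c|}
\hline
$\phi_1$&$\phi_2$&$B$&$\alpha_1$&$\alpha_2$&$\alpha_3=\alpha_4$&$C$\\ \hline
0&0&$-1$&2&2&5/2&9/4\\
1&0&1&3&2&2&9/4\\
0&1&1&2&3&2&9/4\\
1&1&3&5&5&7/2&17/4\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{\label{tab:hid}Constants of a hidden neuron. The last entry of $\hat w_j$ refers to the bias.}
\begin{tabular}{|c|c|cccc|}
\hline
special input&$\hat w_j$&$\lambda_{j,00}$&$\lambda_{j,01}$&$\lambda_{j,10}$&$\lambda_{j,11}$\\ \hline
$(0,0)$&$(-2,-2,1)$&5&2&2&--\\
$(0,1)$&$(-2,2,-1)$&3&4&--&2\\
$(1,0)$&$(2,-2,-1)$&3&--&4&2\\
$(1,1)$&$(2,2,-3)$&--&5&5&7\\ \hline
\end{tabular}
\end{table}

\begin{proof}
\emph{Step 1: the signs freeze.} At late times all cases are classified correctly. On each edge of the square, $v\cdot h_m$ is then larger at the end with $s_m=+1$. Say that neuron $j$ serves an edge if $v_jh_{jm}$ is strictly larger at that end. Every edge must be served.

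A neuron varies in the same sense along two parallel edges, whereas the labels vary in opposite senses. So each neuron serves exactly one edge of each parallel pair. The two edges served by neuron 1 meet at a corner, which we call $1$. Those served by neuron 2 meet at the opposite corner, which we call $2$. No weight can vanish while the classification is correct, so by continuity this assignment and the signs of the $v_j$ no longer change.

The substitution $(v,s)\to(-v,-s)$ preserves the dynamics, so we may assume $s_1=s_2=1$ and $s_3=s_4=-1$. Put $g_{jm}=h_{jm}$ and $\phi_j=0$ if $v_j>0$. Put $g_{jm}=1-h_{jm}$ and $\phi_j=1$ if $v_j<0$. With $\bar\jmath=3-j$ and $b_0=b-\phi_1|v_1|-\phi_2|v_2|$, we have
\begin{equation}
v\cdot h_m=b_0+|v_1|g_{1m}+|v_2|g_{2m},\qquad
g_{jj}\ge g_{jm}\ge g_{j\bar\jmath}\quad(m=3,4).
\label{eq:g}
\end{equation}

\emph{Step 2: the stationary limits.} In this step, $h$, $g$, and $z$ denote limiting values along a stationary sequence. Write $V=\hat v^*/\kappa=(V_1,V_2,B)$, $\alpha_m=p^*_m/\kappa^2$, and $f_m=V\cdot h_m$. Equation~(\ref{eq:kkt}) becomes
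\[
V=\sum_m\alpha_ms_mh_m,\qquad s_mf_m\ge1\quad\text{with equality if }\alpha_m>0 .
\]
For $m=3,4$, Eq.~(\ref{eq:g}) gives $2\le f_j-f_m\le|V_j|(g_{jj}-g_{jm})$. Thus $|V_j|\ge2$ and $g_{jm}<1$, and both neurons are active. By Eq.~(\ref{eq:diff}), the number $c_j=\alpha_mh_{jm}(1-h_{jm})$ does not depend on $m$.

Suppose that $c_1>0$. Then all $\alpha_m$ are positive, all $|f_m|$ equal $1$, and all $z_{1m}$ are finite. Substituting for $\alpha_m$ gives
\[
V_1=c_1\sum_ms_me^{z_{1m}},\qquad B-V_1=c_1\sum_ms_me^{-z_{1m}} .
\]
Let $2\bar z=z_{11}+z_{12}=z_{13}+z_{14}$. The two sums equal
\[
2e^{\pm\bar z}\left[\cosh\frac{z_{11}-z_{12}}2-\cosh\frac{z_{13}-z_{14}}2\right].
\]
The bracket is nonnegative, because $z_{13}$ and $z_{14}$ lie between $z_{11}$ and $z_{12}$. It is nonzero, because $V_1\ne0$. Hence $B>V_1\ge2$.

If also $c_2>0$, the same argument gives $V_2>0$. Then all $f_m$ are positive, which is false. If $c_2=0$, neuron 2 is Boolean and not constant, so it vanishes at some corner. There $f_m\ge B>2$, which contradicts $|f_m|=1$. We conclude that $c_1=0$, and likewise $c_2=0$. The hidden activations are therefore Boolean wherever $\alpha_m>0$.

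Both labels carry weight, so we may assume $\alpha_3>0$. Then $g_{j3}=0$, and $g_{j\bar\jmath}=0$ by Eq.~(\ref{eq:g}). The equation $f_3=-1$ reads $B=-1+\phi_1|V_1|+\phi_2|V_2|$. The inequality $f_4\le-1$ now forces $g_{j4}=0$.

The equation for $V_j$ reduces to $\alpha_jg_{jj}=|V_j|+\phi_jB$, and the right side is positive. So $\alpha_j>0$, $g_{jj}=1$, and $f_j=1$. It follows that
\begin{equation}
|V_j|=2,\quad B=2(\phi_1+\phi_2)-1,\quad \alpha_j=2+\phi_jB,\quad \alpha_3+\alpha_4=\alpha_1+\alpha_2-B,
\end{equation}
and $\kappa^{-2}=|V|^2=8+B^2$. All stationary limits thus share the same $\hat v^*$ and the same two corner gates. Lemmas~\ref{lem:corner} and~\ref{lem:S} give (S), the integrability of $A^2$, and $\eta\tau L\to(8+B^2)/4$.

\emph{Step 3: the output layer.} For every $t$, choose $t'\in[t,t+1]$ with $A(t')^2\le\int_t^{t+1}A^2\to0$. At the times $t'$, Step 2 shows that $\hat v$, $h$, $p_1$, $p_2$, and $p_3+p_4$ converge. By (S), also $t\mu_{jm}\to0$.

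Of the corners $3$ and $4$, let $m$ be the one with the larger weight and $m'$ the other. Then $p_m$ is bounded below, so $tg_{jm}\to0$ and $q_{m'}\le-b_0=q_m+o(1)$. Hence $p_3/p_4\to1$. We obtain $p_m\to\kappa^2\alpha_m>0$ for all four cases, with the values in Table~\ref{tab:out}. Therefore $t(h_{jm}-h^*_{jm})\to0$ for all $j$ and $m$.

These limits carry over from $t'$ to $t$. Between the two times, $W$ changes by $o(1)$, so each $|h_{jm}-h^*_{jm}|$ changes by a factor $1+o(1)$. The vector $v$ changes by $(t'-t)\kappa\hat v^*+o(1)$. This shifts all four $q_m$ by the same amount up to $o(1)$, so $p$ changes by $o(1)$.

Consequently ${\cal L}_m\simeq4p_mL\simeq\alpha_m/(\eta\tau)$, which means $q_m=\frac12\ln(\eta\tau/\alpha_m)+o(1)$. By Eq.~(\ref{eq:g}), $q_3=-b_0+o(1)$ and $q_j=b_0+|v_j|+o(1)$. This proves Eqs.~(\ref{eq:v}) and~(\ref{eq:b}).

\emph{Step 4: the hidden layer.} Fix $j$, and let $m$ and $m'$ range over $I=\{j,3,4\}$. For large $t$, $\zeta_m=|z_{jm}|$ equals $(-1)^{\phi_j}s_mw_j\cdot x_m$. The Gram matrix $H_{mm'}=s_ms_{m'}x_m\cdot x_{m'}$ is positive definite. The relation among the four inputs gives
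\[
\dot\zeta_m=|v_j|\sum_{m'\in I}H_{mm'}(\mu_{jm'}-\mu_{j\bar\jmath})+O(t^{-4}).
\]
Here $|v_j|\simeq2\kappa^2t$. Equation~(\ref{eq:far}) holds with arbitrarily small $\rho$, so $\mu_{jm}-\mu_{j\bar\jmath}\simeq\kappa^2\alpha_me^{-\zeta_m}$.

The entries of Table~\ref{tab:hid} satisfy $\hat w_j=\sum_{m\in I}\lambda_{jm}s_mx_m$ and $s_m\hat w_j\cdot x_m=1$. In other words, $H\lambda_j=(1,1,1)^T$, and all $\lambda_{jm}$ are positive. Put $\chi_m=\zeta_m-\ln(\alpha_m\kappa^4t^2/\lambda_{jm})$ and $Q=\chi^TH^{-1}\chi$. Then
\[
t\dot Q=4\sum_{m\in I}\lambda_{jm}\chi_m\left\{[1+o(1)]e^{-\chi_m}-1+o(1)\right\}.
\]
Each term is bounded above by $o(1)$. For any fixed $\varepsilon>0$ and large $t$, a term with $|\chi_m|\ge\varepsilon$ is below a negative constant. Since $\int^\infty dt/t=\infty$, we conclude that $\chi\to0$. Substituting $\kappa^2t\simeq\frac12\ln\tau$ gives Eq.~(\ref{eq:z}).

\emph{Step 5: all limits occur.} For a given pair of gates, take $v=\Lambda V$ and $w_j=\Lambda(-1)^{\phi_j}\hat w_j$. Then $q_m=\Lambda+o(1)$ as $\Lambda\to\infty$, so for large $\Lambda$ a neighborhood of this point lies in $\Omega$. By Lemma~\ref{lem:flow}(ii), nonrandomized runs from there converge and never misclassify a case. They keep the sign pattern of Step 1, which determines the gates.
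\end{proof}

Table~\ref{tab:hid} shows that every hidden weight grows in modulus as $4\ln\ln\tau$. The hidden biases grow in modulus as $2\ln\ln\tau$ or $6\ln\ln\tau$.

The published solution \#1 of Ref.~\cite{yang} offers a consistency check. Its hidden neurons approximate NOR and NAND, which is the third row of Table~\ref{tab:out}. Its hidden parameters $(-6.05,-6.05,2.36)$ and $(-4.23,-4.24,6.29)$ are close to the predicted directions $(-2,-2,1)$ and $(-2,-2,3)$. Equation~(\ref{eq:v}) predicts $|v_1|-|v_2|\to\frac12\ln\frac32\approx0.20$, and the published weights give $8.68-8.46=0.22$.

\subsection{Dependence on the Number of Hidden Neurons}

Additional neurons cannot change the exponent, but they can lower the amplitude.

\begin{theorem}\label{thm:width}
For XOR with one hidden layer of $n$ neurons, every converging run has $C\ge4/n$. There is a $\Delta_n>0$ such that $C<4/n+\Delta_n$ implies $\eta\tau L\to4/n$. If $4$ divides $n$, this limit is attained by the nonrandomized runs from a nonempty open set of initial conditions.
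\end{theorem}

\begin{proof}
In a stationary limit, put $d_j=\sum_ms_mh^*_{jm}$. Summing the inequalities in Eq.~(\ref{eq:kkt}) removes the bias and gives
\[
4\kappa\le\sum_j\hat v_j^*d_j\le\Big(\sum_jd_j^2\Big)^{1/2}.
\]
Up to sign, $d_j$ is the difference between the increments of neuron $j$ along two parallel edges. These increments cannot have opposite signs, so $|d_j|\le1$. Thus $\kappa\le\sqrt n/4$, which is $C\ge4/n$.

If $|d_j|=1$, the neuron takes the values $0$ and $1$ on one edge and a constant value $g$ on the parallel edge. The increments along the other two edges are then $g$ and $g-1$. Hence $g\in\{0,1\}$, and the neuron is a corner gate.

The patterns in $[0,1]^4$ without opposite increments on parallel edges form a compact set. So if $\kappa$ is close enough to $\sqrt n/4$, every neuron in every stationary limit is close to a corner gate. Lemmas~\ref{lem:corner} and~\ref{lem:S} then give $\eta\tau L\to C\in{\cal C}_n$. Because ${\cal C}_n$ is finite, a small enough $\Delta_n$ forces $C=4/n$.

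If $4$ divides $n$, assign $n/4$ neurons to each corner $m$. Give them the output weight $\Lambda s_m$ and the hidden parameters $\Lambda\hat w_j$ listed for that corner in Table~\ref{tab:hid}. Set $b=0$. As $\Lambda\to\infty$, we have $u/r\to\sqrt n/4$ and $Z\to0$. By Lemma~\ref{lem:flow}(ii), for large $\Lambda$ all nonrandomized runs from a neighborhood of this point converge with $C<4/n+\Delta_n$.
\end{proof}

\section{Summary}
\label{sec:sum}

We have shown that converging backpropagation in sigmoid networks has the decay exponent $\gamma=1$, whatever the depth, width, data, learning rate, and batching. The amplitude is $1/(4\kappa^2)$, where $\kappa$ is the limiting margin of the output neuron. This establishes the rate anticipated in Ref.~\cite{tesauro}, excludes a lasting logarithmic speed-up, and corrects the width dependence of the exponent inferred in Ref.~\cite{yang}. For XOR, the gain from a wider hidden layer is a smaller amplitude, with the lower bound $4/n$.

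For the minimal XOR network, every converging run ends in one of sixteen pairs of Boolean gates. Its loss is asymptotic to $9/(4\eta\tau)$ or $17/(4\eta\tau)$. The parameter drift seen in simulations proceeds on two scales, $\ln\tau$ in the output layer and $\ln\ln\tau$ in the hidden layer, and all its constants are explicit.

Several questions remain open. We have not determined which small random initializations converge, nor computed the transient slope observed for eighteen hidden neurons. In full generality, including arbitrary runs of wider XOR networks, we proved $\eta\tau L\to C$ only in logarithmic density. We do not know whether exceptional epochs can really occur when (S) fails. Adaptive optimizers and the microcanonical entropy studied in Ref.~\cite{yang} are outside the scope of this work.

\end{document}
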